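\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathsf d}
\newcommand{\uu}{\mathsf u}
\newcommand{\sD}{\mathsf D}
\newcommand{\sU}{\mathsf U}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sT}{\mathsf T}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Over-rotation towers and their forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh and Misiurewicz refined the Sharkovsky Theorem in two ways, by
over-rotation pairs and by renormalization towers. In both cases forcing
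is a linear order. We combine the two invariants by attaching an
over-rotation pair to each level of the tower, and we determine the
forcing relation among the resulting \emph{over-rotation towers}. It is
the lexicographic extension of an explicit partial order, which is not
linear. For instance, if $p/q<r/s<1/2$, the numbers $r,s$ are coprime and
$k\ge2$, then the pair $(p,q)$ forces a cycle with no block structure and
pair $(kr,ks)$ if and only if $[p/q,r/s)$ contains a fraction with
denominator at most $2ks+1$. We also prove that the sets of over-rotation
towers of continuous interval maps are exactly the tails of this order.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{s:intro}

The Sharkovsky Theorem \cite{sha} answers two questions about periods of
cycles of continuous interval maps: which periods force which, and which
sets of periods occur. The same questions can be asked about any other
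notion of the type of a cycle. The finest such notion is the
\emph{pattern}, that is, the cyclic permutation induced by the cycle. A
pattern $A$ \emph{forces} a pattern $B$ if $B$ occurs in every continuous
interval map in which $A$ occurs. Forcing among patterns is very
complicated, so one looks for numerical invariants, finer than the
period, for which both questions have explicit answers. Blokh and
Misiurewicz found two such invariants.

The first measures rotation. Let $P$ be a cycle of $f$ of period $q>1$,
and let $2p$ be the number of points $x\in P$ at which $f(x)-x$ and
$f^2(x)-f(x)$ have opposite signs. Then $(p,q)$ is the \emph{over-rotation
pair} of $P$, and $p/q\le1/2$ is its \emph{over-rotation number}. By
\cite{bm97}, over-rotation pairs are linearly ordered by forcing.

The second records renormalization. A \emph{block structure} of period $n$
on a cycle is a partition into $n$ sets of consecutive points
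(\emph{blocks}) permuted by the map. Collapsing the blocks gives a pattern
$D$, and the block structure is said to be \emph{over} $D$. The two
trivial partitions are allowed, but a cycle that has only these is said to
have \emph{no block structure}. The block structures of a pattern $A$ of
period greater than $1$ are nested, so their periods
$1=n_0<n_1<\dots<n_h$ divide one another. The string of the ratios
$m_j=n_j/n_{j-1}$ is the \emph{renormalization tower} of $A$. The main
theorem of \cite{bm19} says that renormalization towers force each other
according to the lexicographic extension of the linear order
\begin{equation}\label{e:nbs}
4\gg6\gg3\gg\dots\gg4n\gg4n+2\gg2n+1\gg\dots\gg2\gg1
\end{equation}
from \cite{bm18}, and that every tail of this extension is realized by a
map.

Neither invariant determines the other. In this paper we answer both
questions for an invariant that combines them. Let $A_j$ be the pattern
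obtained from $A$ by collapsing the blocks of the structure of period
$n_j$. Then $A_j$ has a block structure over $A_{j-1}$ which is
\emph{direct}: it has no non-trivial refinement. On each of its blocks the
$n_{j-1}$-th iterate is a cycle of period $m_j$, which we call a
\emph{return cycle}.

\begin{definition}[Over-rotation tower]\label{d:tower}
Let $p_j$ be the least number such that some return cycle of $A_j$ over
$A_{j-1}$ has over-rotation pair $(p_j,m_j)$. If this gives $p_j=m_j/2$
with $m_j>2$, put $p_j=1$ instead. We call $(p_j,m_j)$ the \emph{pair of
$A_j$ over $A_{j-1}$}, and $((p_1,m_1),\dots,(p_h,m_h))$ the
\emph{over-rotation tower} of $A$.
\end{definition}

The exceptional case occurs only when a return map has a horseshoe
(Lemma~\ref{l:exc}), which is why it is given the strongest pair of its
period. Apart from this case, $p_1/m_1$ is the over-rotation number of
$A$. From now on a \emph{pair} is either $(1,2)$ or a pair of positive
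integers $(p,q)$ with $p/q<1/2$, and a \emph{tower} is a non-empty finite
string of pairs. A tower $\N$ \emph{forces} a tower $\M$ if every
continuous interval map that has a cycle with over-rotation tower $\N$
also has one with over-rotation tower $\M$. Fixed points are given no
tower.

\begin{definition}[Order among pairs]\label{d:order}
We write $(p,q)\rhd(p',q')$ in the following two cases.
\begin{enumerate}
\item[(a)] $p/q<p'/q'$, and either $(p',q')$ is coprime or the interval
$[p/q,p'/q')$ contains a fraction with denominator at most $2q'+1$.
\item[(b)] $p/q=p'/q'$, the pair $(p,q)$ is not coprime, and either
$(p',q')$ is coprime or $q'>q$.
\end{enumerate}
\end{definition}

Thus the multiples of a coprime pair $(r,s)\ne(1,2)$ are ordered as
\[
(2r,2s)\rhd(3r,3s)\rhd(4r,4s)\rhd\dots\rhd(r,s).
\]

\begin{definition}[Order among towers; tails]\label{d:tail}
We write $\N\rhd\M$ if either $\M$ is a proper beginning of $\N$, or the
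entries $\theta$ of $\N$ and $\theta'$ of $\M$ at the first place where
the towers differ satisfy $\theta\rhd\theta'$. A set of towers is a
\emph{tail} if together with any $\N$ it contains all $\M$ with
$\N\rhd\M$.
\end{definition}

\begin{thmM}
A tower $\N$ forces a tower $\M$ if and only if $\N=\M$ or $\N\rhd\M$. A
set of towers is the set of over-rotation towers of all cycles of some
continuous interval map if and only if it is a tail.
\end{thmM}

Forgetting the numbers $p_j$ gives both parts of the main theorem of
\cite{bm19} (Remark~\ref{r:old}). The new order, however, is not linear.
The largest fraction below $1/3$ with denominator at most $13$ is $4/13$,
and $4/13<5/16<1/3$. Hence $(5,16)$ and $(2,6)$ are incomparable. For
example, the cyclic permutation
\begin{equation}\label{e:example}
(1\ 3\ 6\ 9\ 11\ 12\ 8\ 10\ 13\ 7\ 14\ 5\ 15\ 2\ 4\ 16)
\end{equation}
has over-rotation number $5/16$ and forces no cycle of period $6$ without
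block structure. It follows that \emph{no invariant which determines both
the over-rotation pair and the renormalization tower is linearly ordered
by forcing}. The failure of linearity is arithmetic: pairs with
$p/q<r/s$, where $r/s$ is in lowest terms, can be incomparable only if
$r/s-p/q<1/(3s^2)$, and then $r/s$ is a convergent of the continued
fraction of $p/q$.

Main Theorem is new already for towers of height one. Let us describe the
closest earlier results in that case. Blokh and Misiurewicz \cite{bm18}
proved that $(2n-1,4n)$ forces a cycle with no block structure and pair
$(2n,4n+2)$; this is the key step toward \eqref{e:nbs}. Bhattacharya and
Blokh \cite{bb} constructed, for every non-coprime pair, a unimodal cycle
that forces no smaller over-rotation number and has no block structure
over a twist cycle. Analogues of \eqref{e:nbs} for the triod were obtained
in \cite{bh}. We use the loops of points and of admissible intervals from
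\cite{bm97,bm01}, and our examples are ordered by the \emph{code}, as in
the description of twist cycles in \cite{bm99}. The passage from one level
to the rest of a tower follows \cite{bm19}.

Section~\ref{s:prelim} collects known results, and
Section~\ref{s:basic} develops loops of points for cycles with a block
structure. In Section~\ref{s:level} we prove forcing at a single level. In
Section~\ref{s:weak} we construct, for each pair, a pattern that forces
nothing more than Definition~\ref{d:order} prescribes. Main Theorem is
proved in Section~\ref{s:main}.

\section{Preliminaries}\label{s:prelim}

Our patterns are oriented, but pairs and towers do not change under a
flip. For a cycle $P$, the \emph{$P$-linear map} is the self-map of the
convex hull of $P$ that agrees with the given map on $P$ and is linear
between consecutive points of $P$.

\begin{theorem}[\cite{bal}; \cite{alm}, Chapter 2]\label{t:lin}
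Forcing is a partial order on patterns. If $P$ has pattern $A$ and $f$ is
a continuous self-map of the convex hull of $P$, extending the map on $P$
and monotone between consecutive points of $P$, then the patterns of the
cycles of $f$ are exactly those forced by $A$.
\end{theorem}

Suppose that $P$ has a block structure over $D$ and $f$ is $P$-linear.
Then $f$ permutes the convex hulls of the blocks, and $P$ forces $D$.
Collapsing the hulls and applying Theorem~\ref{t:lin}, we see that every
cycle of $f$ outside the hulls has a pattern forced by $D$.

We use the standard fact on \emph{loops of intervals} \cite{alm}: if
$f(J_t)\supset J_{t+1}$ for closed intervals $J_0,\dots,J_L=J_0$, then
there is a closed interval $K\subset J_0$ with $f^t(K)\subset J_t$ and
$f^L(K)=J_0$, and $K$ contains a fixed point of $f^L$. The same holds if
different iterates of $f$ are used at different steps.

A \emph{horseshoe} consists of two closed intervals with disjoint
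interiors such that the image of each contains both. A cycle is
\emph{convergent} if all its points that move to the right lie to the left
of all its points that move to the left. In this case the $P$-linear map
has a unique fixed point. A \emph{division} is a block structure of
period $2$.

\begin{theorem}[\cite{bm97}]\label{t:orp}
A continuous interval map with a cycle of over-rotation number $\rho$ has
cycles with all coprime over-rotation pairs $(p,q)$ such that
$\rho\le p/q\le1/2$. A map with a horseshoe has cycles with arbitrarily
small over-rotation numbers.
\end{theorem}

The number of points in a block of a non-trivial block structure divides
both entries of the over-rotation pair. Hence a cycle with a coprime pair
has no block structure \cite{bm18}.

A pattern with a block structure over $D$ is an \emph{extension} of $D$ if
the map is monotone on all blocks except possibly one. Then all return
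cycles have the same pattern $B$ up to a flip, and we speak of an
extension of $D$ \emph{by} $B$. Such extensions exist for all $D$ and $B$.
If $D$ and $B$ are unimodal, then the star product $D*B$ is a unimodal
extension of $D$ by $B$ (see \cite[Section 4]{bm19}). A \emph{doubling} is
a pattern that has a block structure with two-point blocks.

\begin{theorem}[\cite{mn}, Theorem 9.12]\label{t:mn}
Let $A$ force $B\ne A$. If $A$ has no block structure over $B$ and $B$ is
not a doubling, then $A$ forces an extension of $B$ by every unimodal
pattern.
\end{theorem}

\begin{theorem}[\cite{bm19}, Proposition 5.12 and Theorems 4.2, 5.13]
\label{t:div}
If $A$ has a direct block structure over $D$ with more than two points in
a block, then $A$ forces an extension of $D$ by every unimodal pattern
with a division.
\end{theorem}

Finally, let $r,s$ be coprime with $0<r/s<1/2$. A \emph{left neighbor} of
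$r/s$ is a fraction $p_1/q_1$ with $q_1>0$ and $rq_1-sp_1=1$. The
denominators of the left neighbors fill a residue class modulo $s$, and
every fraction strictly between $p_1/q_1$ and $r/s$ has denominator at
least $q_1+s$. Therefore the largest fraction below $r/s$ with denominator
at most $2ks+1$ is the left neighbor with
\begin{equation}\label{e:nb}
(2k-1)s+2\le q_1\le2ks+1.
\end{equation}
We call it the \emph{$k$-th threshold} of $r/s$. For $(p',q')=(kr,ks)$
with $k\ge2$, condition (a) of Definition~\ref{d:order} says that $p/q$
does not exceed this threshold.

\section{Basic facts about over-rotation towers}\label{s:basic}

\begin{lemma}\label{l:ext}
The tower of an extension of $D$ by $B$ is the tower of $D$ followed by
the tower of $B$.
\end{lemma}

\begin{proof}
Number the blocks $X_0,\dots,X_{n-1}$ dynamically, so that the map is
monotone on all but the last. Then the $i$-th iterate is a monotone
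conjugacy between the return cycles on $X_0$ and $X_i$. Hence the block
structures refining the given one correspond to those of $B$, and
corresponding levels have the same return cycles up to a flip. The
remaining block structures are those of $D$.
\end{proof}

\begin{lemma}\label{l:side}
Let $g$ be a continuous interval map with no horseshoe, let $g(a)=a$, and
let $Q$ be a cycle with points on both sides of $a$. Then $g(x)>x$ for
$x\in Q$, $x<a$, and $g(x)<x$ for $x\in Q$, $x>a$. In particular, all
cycles of $g$ are convergent.
\end{lemma}

\begin{proof}
Suppose that $x\in Q$ and $g(x)<x<a$. Let $a'\le a$ be the least fixed
point greater than $x$. Let $w$ be the last point of the trajectory of $x$
before it first passes to the right of $a'$. Points of $[x,a')$ move to
the left, so $w<x$. Let $v$ be the last point of the trajectory before it
first enters $(-\infty,w]$. Then $g(v)\le w<v<a'<g(w)$, so $[w,v]$ and
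$[v,a']$ form a horseshoe. The other side is symmetric. For the last
claim, take a fixed point between two points violating convergence.
\end{proof}

In the rest of this section $P$ is a cycle with a block structure over a
pattern $D$ of period $n\ge1$, and $f$ is the $P$-linear map. The blocks
$X_0,\dots,X_{n-1}$ are numbered dynamically, have at least two points
each, and have convex hulls $I_0,\dots,I_{n-1}$. We call $P$ \emph{tame}
if $f^n$ has no horseshoe in any $I_i$.

\begin{lemma}\label{l:exc}
If the block structure is direct, the blocks have more than two points,
and all return cycles have over-rotation number $1/2$, then $P$ is not
tame.
\end{lemma}

\begin{proof}
Otherwise all return cycles are convergent, so each has a division. The
halves of the blocks are then the orbits of $f^{2n}$, and they form a
non-trivial refinement of the block structure.
\end{proof}

Choose a fixed point $a_0\in I_0$ of $f^n$ and put $a_i=f^i(a_0)$. These
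points are not in $P$. The $2n$ components of the sets
$I_i\setminus\{a_i\}$ are called \emph{sides}. We write $x\succeq y$ if
$x,y$ lie on the same side and $x$ is at least as far from $a_i$ as $y$.
By $[x,y]$ we mean the interval with endpoints $x,y$ in either order.

\begin{definition}[Loops]\label{d:loop}
A \emph{loop} is a cyclic sequence $x_0,\dots,x_{nm-1}$ of points of $P$
with $f(x_t)\succeq x_{t+1}$ for all $t$. Its \emph{word} is the sequence
of sides containing these points. If its $m$ successive visits to $X_0$
change side $2p$ times, counted cyclically, the loop has \emph{type}
$(p,m)$. A loop is \emph{primitive} if its word is not a power of a
shorter word.

A \emph{$(p,m)$-cycle} is a cycle of $f$ in $\bigcup I_i$ whose block
structure over $D$ is direct and whose return cycle in $I_0$ has
over-rotation pair $(p,m)$.
\end{definition}

\begin{lemma}\label{l:loop}
\textup{(1)} If $u^e$ is the word of a loop, then so is $u$.

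\textup{(2)} If $P$ is tame, then for every primitive loop of type $(p,m)$
with $0<p<m/2$ there is a $(p,m)$-cycle with the same word.

\textup{(3)} If $n=1$ and $P$ is tame, then for every loop of type $(p,m)$
with $p<m/2$ we have $p>0$, and $f$ has a cycle of over-rotation number
$p/m$.

\textup{(4)} If $n=1$ and $P$ is convergent, then every non-fixed cycle of
$f$ has the same word as some loop.
\end{lemma}

\begin{proof}
(1) The $e$ copies of $u$ start on the same side. The copy that starts
closest to $a_i$ is a loop.

(2) The intervals between the points of the loop and the corresponding
$a_i$ form a loop of intervals; start it in $I_0$ and take $K$ as in
Section~\ref{s:prelim}. The map $f^n$ is linear and non-constant near
$a_0$. So if $a_0\in K$, the sides in $I_0$ are constant or alternating,
contrary to $0<p<m/2$. Thus we get a cycle $Q$ with the given word. Its
period is $nm$ by primitivity, and its return cycle in $I_0$ has pair
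$(p,m)$ by Lemma~\ref{l:side}. In a non-trivial refinement of its block
structure, $f^n$ would move all points of a block in the same direction.
By Lemma~\ref{l:side} each block would lie on one side, and the word would
not be primitive.

(3) If $p=0$, the point $x$ of the loop closest to $a_0$ satisfies
$f(x)\succeq x$, contrary to Lemma~\ref{l:side}. Now use (1) and (2).

(4) For a point $y$ of the cycle put $\xi(y)=y$ if $y\in P$. Otherwise $y$
lies between two consecutive points of $P\cup\{a_0\}$, and by linearity
one of them, $\xi(y)$, satisfies $f(\xi(y))\succeq f(y)$. It belongs to
$P$ and lies on the side of $y$. As $f(\xi(y))\in P$, we get
$f(\xi(y))\succeq\xi(f(y))$.
\end{proof}

In the next two lemmas $r,s$ are coprime and $0<r/s<1/2$. By
Lemma~\ref{l:loop}(1), the primitive root of the word of a loop of type
$(kr,ks)$ is the word of a loop of type $(jr,js)$ with $j\mid k$.

\begin{lemma}\label{l:up}
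If there is a primitive loop of type $(jr,js)$ with $j\ge2$, then there
are primitive loops of type $(kr,ks)$ for all $k\ge j$.
\end{lemma}

\begin{proof}
We first show that any loop of type $(jr,js)$ has a common point in $X_0$
with a loop of type $(r,s)$. Let $j\ge2$ and consider the segments of
length $ns$ that start in $X_0$. Their numbers of side changes in $X_0$
have mean $2r$, and differ by at most $1$ for consecutive segments. So
some segment, from $x_t$ to $x_{t+ns}$, has exactly $2r$ changes, and its
ends lie on the same side. If $x_{t+ns}\succeq x_t$, it gives a loop of
type $(r,s)$. Otherwise the complementary segment gives a loop of type
$((j-1)r,(j-1)s)$, and we use induction.

Now let $j\ge2$ be minimal such that a primitive loop of type $(jr,js)$
exists. Let $u$ and $z$ be the words of this loop and of a loop of type
$(r,s)$, read from a common point in $X_0$. For $i\ge1$ the word $uz^i$
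belongs to a loop of type $((j+i)r,(j+i)s)$. Suppose that $uz^i=v^e$,
where $e\ge2$ and $v$ is primitive, of type $(j'r,j's)$. If $j'=1$, then
$v=z$ and $u=z^j$, a contradiction. So $j'\ge j$ and $i=ej'-j\ge j'$. Then
$v$ is a suffix of $z^i$, so $v=z^{j'}$, again a contradiction.
\end{proof}

\begin{lemma}\label{l:same}
Let $P$ be tame, let its block structure over $D$ be direct, and let the
return cycle on $X_0$ have over-rotation pair $(kr,ks)$ with $k\ge2$. Then
$f$ has a $(k'r,k's)$-cycle for every $k'>k$. If $n=1$, then there is a
primitive loop of type $(jr,js)$ with $2\le j\le k$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:loop} and~\ref{l:up}, it is enough to find a primitive
loop of type $(jr,js)$ with $2\le j\le k$. The orbit $P$ itself is a loop
of type $(kr,ks)$. So we may assume that its word is $u^k$, where $u$ is
primitive of type $(r,s)$.

Call the orbits of $f^{ns}$ in $P$ \emph{classes}. Each class lies on one
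side. The classes do not form a block structure, so in some $X_i$ there
are distinct classes $C,C'$ and a point $y\in C'$ lying between two points
of $C$. Let $\varphi=f^d$, where $0\le d<n$ and $\varphi(X_i)=X_0$.

\emph{Case 1: $\varphi(C)$ and $\varphi(C')$ lie on the same side.} This
always holds if $d=0$, in particular if $n=1$. Since $y$ is in the convex
hulls of both classes, there are $x\in C$ and $x'\in C'$ with
\[
f^{ns}(x)\succeq y\succeq x,\qquad f^{ns}(x')\succeq y\succeq x'.
\]
Then $x,\dots,f^{ns-1}(x),x',\dots,f^{ns-1}(x')$ is a loop. The first
visits of its two halves to $X_0$ are on the same side, so its type is
$(2r,2s)$. The words of the halves are distinct cyclic shifts of $u$, so
the loop is primitive.

\emph{Case 2: $\varphi(C)$ and $\varphi(C')$ lie on opposite sides.} Here
we construct the cycle directly. Let $W$ be the component of
$I_i\setminus\varphi^{-1}(a_0)$ that contains $y$. It lies between two
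consecutive points of $C$. Call a point of the side of $C$ \emph{inner} if
it is closer to $a_i$ than $W$, and \emph{outer} if it is farther. In the
$f^{ns}$-orbit $C$ choose a longest run of inner points, and let $x$ be
its last point. Then $f^{ns}(x)\succeq x$, so we can insert $k'-k$ copies
of $x,\dots,f^{ns-1}(x)$ into the orbit $P$. We get a loop with word
$u^{k'}$. The cyclic sequence of labels ``inner'' and ``outer'' of its
$k'$ visits to $C$ has a unique longest inner run, so this sequence is
primitive.

To each visit $v$ of the loop to $X_0$ assign the interval $[a_0,v]$. To
each visit $w$ to $X_i$ assign $[\hat w,w]$, where $\hat w$ is the point
of $[a_i,w]\cap\varphi^{-1}(a_0)$ nearest to $w$. These intervals form a
loop for the maps $f^i$ and $\varphi$, applied alternately. The resulting
cycle $Q$ does not contain $a_i$, because it meets the closure of $W$.
Hence it avoids $\varphi^{-1}(a_0)$. So $Q$ has a point $y'\in W$, and its
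points corresponding to the visits to $C$ have the same labels as those
visits.

Suppose that $Q$ has period $nm$, or a block structure of period $nm$ with
$m>1$, where $m$ is a proper divisor of $k's$. Then its sequence of sides
in $I_0$ is $m$-periodic, so $s\mid m$. The point $y'$ is not in the
$f^{ns}$-orbit of the labelled points, and it separates the inner ones
from the outer ones. Hence the labels are $(m/s)$-periodic, a
contradiction. Thus $Q$ is a $(k'r,k's)$-cycle.
\end{proof}

\section{Forcing at one level}\label{s:level}

The number $2q'+1$ in Definition~\ref{d:order} comes from the count at the
end of the next proof.

\begin{proposition}\label{p:thr}
Let a continuous interval map $g$ have a cycle of over-rotation number
$\rho$, and let $(p',q')$ be a pair with $\rho<p'/q'$. Assume that
$(p',q')$ is coprime or that $[\rho,p'/q')$ contains a fraction with
denominator at most $2q'+1$. Then $g$ has a cycle with no block structure
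and over-rotation pair $(p',q')$.
\end{proposition}

\begin{proof}
The coprime case is Theorem~\ref{t:orp}. So let $(p',q')=(kr,ks)$, where
$k\ge2$ and $r,s$ are coprime, and let $p_1/q_1$ be the $k$-th threshold
of $r/s$. As $\rho\le p_1/q_1$, the map $g$ has cycles with pair
$(p_1,q_1)$. Let $P$ be one whose pattern is forcing-minimal among them.
By Theorems~\ref{t:lin} and~\ref{t:orp}, the $P$-linear map $f$ has no
cycle of smaller over-rotation number. In particular $P$ is tame, with
$n=1$. By Lemmas~\ref{l:loop} and~\ref{l:up}, it suffices to derive a
contradiction from the following assumption:
\begin{equation}\label{e:ass}
\text{no loop of type $(jr,js)$ with $2\le j\le k$ is primitive.}
\end{equation}
Under this assumption the word of every such loop is $s$-periodic.

Write $P=\{x_i\}_{i\in\mathbb Z}$ with $x_{i+1}=f(x_i)$. Put $w_i=1$ if
$x_i$ and $x_{i+1}$ are on opposite sides, and $w_i=0$ otherwise. Let
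\[
S(i)=w_i+\dots+w_{i+s-1}-2r,\qquad S_j(i)=\sum_{t=0}^{j-1}S(i+ts).
\]
Then $S(i+1)-S(i)=w_{i+s}-w_i$, and every $S_j$ changes by at most $1$ at
each step. The sum of $S$ over a period is $2p_1s-2rq_1=-2$.

If $S_j(i)=0$ with $1\le j\le k$, then $x_{i+js}\succeq x_i$. Indeed,
these two points are on the same side, and $js<q_1$ by \eqref{e:nb}. If
the claim failed, $x_{i+js},\dots,x_{i+q_1-1}$ would be a loop of type
$(p_1-jr,q_1-js)$. By Lemma~\ref{l:loop}(3) this would give an
over-rotation number smaller than $p_1/q_1$. So $x_i,\dots,x_{i+js-1}$ is
a loop, and \eqref{e:ass} yields
\begin{equation}\label{e:zero}
S_j(i)=0,\ \ 2\le j\le k\quad\Longrightarrow\quad S(i)=0.
\end{equation}

Call a maximal interval of integers on which $S\ne0$ a \emph{run}. The
sign of $S$ is constant on a run. \emph{Every run has length at least
$s$.} To see this, let $S(i)=S(i')=0$ with $i<i'\le i+s$. Then
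\[
x_i,\dots,x_{i'+s-1},\ x_{i'},\dots,x_{i+s-1}
\]
is a loop of type $(2r,2s)$ (the second part is empty if $i'=i+s$). By
\eqref{e:ass}, $w_{t+s}=w_t$ for $i\le t<i'$, so $S$ vanishes on $[i,i']$.
Since $s\ge3$ and the sum of $S$ over a period is $-2$, there must be runs
of both signs.

\emph{Consecutive runs of opposite signs are separated by at least
$(k-1)s+1$ zeros.} Say a negative run ends at $e$ and the next run is
positive and starts at $e'$; the other case is symmetric. Suppose first
that $e'-e\le(k-1)s$, and put $j=1+\lceil(e'-e)/s\rceil\le k$. For
$i\in[e'-(j-1)s,\,e]$ the point $i$ is in the first run, $i+(j-1)s$ is in
the second, and $S_j(i)=S(i)+S(i+(j-1)s)$. As $S(e)=-1$ and $S(e')=1$, the
function $S_j$ is non-positive at the left end of this interval and
non-negative at the right end. So it vanishes there, contrary to
\eqref{e:zero}.

Suppose now that $e'-e=(k-1)s+1$. The increase of $S$ from $e$ to $e+1$
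gives $w_{e+s}=1$, and the increase from $e'-1$ to $e'$ gives
$w_{e+(k-1)s}=0$. But $S$ is constant on $[e+1,e'-1]$, so
$w_{e+s}=w_{e+2s}=\dots=w_{e+(k-1)s}$, a contradiction. This proves the
claim.

A period contains at least two runs and at least two such stretches of
zeros. Hence $q_1\ge2s+2((k-1)s+1)=2ks+2$, contrary to \eqref{e:nb}.
\end{proof}

\begin{proposition}\label{p:level}
Let $A$ have a direct block structure over $D$ with pair $\theta$, and let
$\theta\rhd\theta'$. Then $A$ forces a pattern that has a direct block
structure over $D$ with pair $\theta'$.
\end{proposition}

\begin{proof}
Let $\theta'=(p',q')$, let $P$ have pattern $A$, and use the notation of
Section~\ref{s:basic}. A cycle of $f^n$ in $I_i$ with no block structure
generates a cycle of $f$ whose block structure over $D$ is direct. We
claim that, for a suitable choice of $X_0$, there is a $(p',q')$-cycle.

If $P$ is not tame, then on some $I_i$ the map $f^n$ has arbitrarily small
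over-rotation numbers, and Proposition~\ref{p:thr} applies. If $P$ is
tame, then by Lemma~\ref{l:exc} we may assume that the return cycle on
$X_0$ has pair $\theta$. In case (a) of Definition~\ref{d:order} we apply
Proposition~\ref{p:thr} to $f^n|_{I_0}$. In case (b) we apply
Theorem~\ref{t:orp} if $\theta'$ is coprime, and Lemma~\ref{l:same}
otherwise. This proves the claim.

Consider the patterns forced by $A$ that have a direct block structure
over $D$ and a return cycle with pair $(p'',q')$ for some $p''\le p'$.
They form a finite non-empty family; let $B$ be forcing-minimal in it.
Suppose that the return cycle of $B$ on some block has $p''<p'$. Apply
Proposition~\ref{p:thr}, with $\rho=p''/q'$, to the return map on the hull
of that block. It shows that $B$ forces a member of the family whose
return cycle on the same block has pair $(p',q')$. This member differs
from $B$, a contradiction. So the pair of $B$ over $D$ is $\theta'$.
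\end{proof}

\section{The weakest cycles and patterns}\label{s:weak}

This section is devoted to the following converse of
Proposition~\ref{p:level}.

\begin{theorem}\label{t:weak}
For every pair $\theta$ there is a pattern $B_\theta$ with tower
$(\theta)$ such that the tower of every other pattern of period greater
than $1$ forced by $B_\theta$ begins with a pair $\theta'$ satisfying
$\theta\rhd\theta'$.
\end{theorem}

One pattern has to avoid all incomparable pairs at once, and these may
come from many convergents of $p/q$. We build it by a recursion that
treats one convergent at a time.

\subsection{Words and circuits}

There are no maps in this subsection, and we reuse some letters. Fix
$V=(M,N)$, where $M,N$ are coprime positive integers. For integer vectors
put $\det(v,v')=v_1v'_2-v_2v'_1$ and $c(v)=\det(V,v)=Mv_2-Nv_1$. A vector
is \emph{positive} if both its coordinates are positive.

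A \emph{$V$-word} is a cyclic word with $M$ letters $\dd$ and $N$ letters
$\uu$. We view it as a closed walk on $\mathbb Z$ in which $\dd$ is an
\emph{edge} from $x$ to $x-N$ and $\uu$ is an edge from $x$ to $x+M$.
Since $M,N$ are coprime, the vertices of the walk are distinct. A
\emph{circuit} is a cyclic sequence of edges of the word, each starting at
or below the end of the preceding one. The differences are the
\emph{jumps}. The \emph{vector} $v$ of a sequence of edges counts its
letters $\dd$ and $\uu$. The jumps of a circuit add up to $c(v)$.

\begin{definition}[Forbidden vectors]\label{d:forb}
Let $z$ be a positive vector with coprime coordinates and $c(z)>0$. Let
$F(z)$ be the unique integer vector with $\det(F(z),z)=1$ and
$-c(z)\le c(F(z))<0$. The vector $kz$ is \emph{forbidden} if $k\ge2$ and
$F(z)-(2k-1)z$ is positive.
\end{definition}

We want a word in which every circuit with a forbidden vector $kz$ spells
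a $k$-th power. The induction needs some additional structure.

\begin{definition}[Layers]\label{d:layer}
A $V$-word is \emph{layered} if its vertices are divided into sets of
consecutive vertices (\emph{layers}), numbered upward by consecutive
integers, so that the following hold.
\begin{enumerate}
\item[(L1)] Every $\dd$-edge goes down by exactly one layer.
\item[(L2)] For every layer, some $\uu$-edge starts at or below all
endpoints of $\dd$-edges in this layer, and ends at or above all vertices
of this layer.
\item[(L3)] If $M<N\le2M$, then every endpoint of a $\dd$-edge is at
distance less than $N-M$ from the largest vertex of its layer.
\end{enumerate}
A circuit with vector $kz$ is \emph{rigid} if none of its jumps changes
the layer, and the sequence of its letters, each taken together with the
layer where the edge starts, is a $k$-th power.
\end{definition}

\begin{proposition}\label{p:word}
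For every $V$ there is a layered $V$-word in which all circuits with
forbidden vectors are rigid.
\end{proposition}

\begin{proof}
We use induction on $M+N$. If there are no forbidden vectors, take
$\dd^M\uu^N$, and let the endpoints of the $\dd$-edges be the largest
vertices of the layers. Assume now that forbidden vectors exist.

\smallskip\noindent\emph{Step 1: a change of basis.}
Consider the pairs $(v,v')$ of non-negative integer vectors with
$\det(v,v')=1$ and $c(v)<0<c(v')$. They form the finite chain of the
Euclidean algorithm: each pair is obtained from the preceding one by
replacing one vector by $v+v'$. Along the chain $|c(v)|$ does not
increase. If $2z$ is forbidden, then $(F(z),z)$ belongs to the chain. Let
$z$ be the first such vector to appear. Put
\[
F=F(z),\qquad\beta=c(z),\qquad\gamma=-c(F),\qquad\text{so that }
0<\gamma\le\beta.
\]
Let $n\ge3$ be the largest integer for which $z_0=F-nz$ is positive. Write
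$z=(g,r)$ and $z_0=(g_0,r_0)$, and put
\[
\lambda=-c(z_0)=n\beta+\gamma,\qquad\kappa=\lfloor(n+1)/2\rfloor\ge2.
\]
The forbidden multiples of $z$ are $2z,\dots,\kappa z$. Since
$g_0r-r_0g=1$, we have
\begin{equation}\label{e:MN}
M=g\lambda+g_0\beta,\qquad N=r\lambda+r_0\beta,\qquad g_0N\ge2\lambda.
\end{equation}

In the basis $(F-z,z)$ the vector $V=\beta F+\gamma z$ has coordinates
$V'=(\beta,\beta+\gamma)$, whose sum is less than $M+N$. This change of
basis preserves $\det$ and $c$. Let $kz'$ be forbidden, with $z'\ne z$.
The pair $(F(z')-(2k-1)z',\,z')$ comes after $(F,z)$ in the chain. So both
its vectors are non-negative combinations of $F$ and $F+z$, whose new
coordinates are $(1,1)$ and $(1,2)$. Consequently
\begin{equation}\label{e:inner}
kz'\text{ is forbidden for }V',\qquad\text{and}\qquad c(kz')<\gamma.
\end{equation}
The inequality follows from $kc(z')<|c(F(z')-(2k-1)z')|\le\gamma$.

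\smallskip\noindent\emph{Step 2: the inner word.}
Let $w'$ be a layered $V'$-word given by the induction hypothesis. Its
$\dd$-edges have length $\beta+\gamma$ and its $\uu$-edges have length
$\beta$. Property (L3) applies to it, with the bound $\gamma$. The
\emph{offset} of a vertex $x$ in layer $\ell$ is
$o(x)=x-\ell(\beta+\gamma)$. Let $o_\ell$ be the largest offset in layer
$\ell$.

If a $\dd$-edge ends at $b$ in layer $\ell$, then every $\uu$-edge from
layer $\ell$ starts below $b+\gamma$. So it ends below $b+\beta+\gamma$,
the start of that $\dd$-edge. Hence $w'$ has three kinds of edges:
\begin{itemize}
\item $\sD$: a $\dd$-edge; it preserves the offset;
\item $\sU$: a $\uu$-edge going up one layer; it lowers the offset by
$\gamma$;
\item $\sZ$: a $\uu$-edge within a layer; it raises the offset by $\beta$.
\end{itemize}
In each layer $\ell$ the following hold.
\begin{enumerate}
\item[(i)] Ends of $\sU$-edges lie below all starts of $\sD$-edges.
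\item[(ii)] Endpoints of $\sD$-edges have offsets in
$(o_\ell-\gamma,o_\ell]$, and starts of $\sU$-edges have offsets in
$(o_\ell-\beta,o_\ell]$.
\item[(iii)] All offsets exceed $o_\ell-\beta-2\gamma$.
\end{enumerate}
We have just proved (i), and (ii) follows from (L3) and the definition of
$\sU$. For (iii), compare a vertex with the end of a $\sD$-edge leaving
its layer; in the lowest layer, the least vertex is itself the end of a
$\sD$-edge.

\smallskip\noindent\emph{Step 3: the word $w$.}
Put $\sT=\dd^g\uu^r$, and obtain $w$ from $w'$ by the substitution
\begin{equation}\label{e:subst}
\sZ\mapsto\sT,\qquad\sU\mapsto\uu^{r+r_0},\qquad
\sD\mapsto\sT^{\,n-1-\kappa}\,\dd^{g+g_0}\,\sT^{\,\kappa}.
\end{equation}
The image of $\sZ$ has vector $z$, and the images of $\sD$ and $\sU$
together have vector $F$. As $w'$ has equally many edges $\sD$ and $\sU$,
the word $w$ is a $V$-word. It consists of \emph{pieces}: \emph{teeth}
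$\sT$, \emph{ascents} $\uu^{r+r_0}$ and \emph{descents} $\dd^{g+g_0}$. The
vertices between pieces are called \emph{tops}.

Each top has an \emph{index} $\ell$ and a \emph{position}. A top that
corresponds to a vertex $x$ of $w'$ in layer $\ell$ has index $\ell$ and
position $o(x)$. A tooth preserves the index and raises the position by
$\beta$. The descent in the image of a $\sD$-edge of offset $o$ lowers the
index by $1$ and goes from position $o+(n-1-\kappa)\beta$ to position
$o-\kappa\beta$. A direct check on the three kinds of pieces shows that,
up to a common constant, every top equals its position plus
$\ell((r+r_0)M+\gamma)$. By (ii) and (iii), the positions of index $\ell$
lie in $(o_\ell-\gamma-\kappa\beta,\ o_\ell+(n-1-\kappa)\beta]$. Hence
\begin{equation}\label{e:width}
\text{tops of the same index differ by less than }\lambda-\beta.
\end{equation}
There are teeth of every index: they follow each descent, and in the
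highest layer of $w'$ each $\sU$ is followed by $\sZ$, by (i).

\smallskip\noindent\emph{Step 4: columns.}
Put $\eta(v)=gv_2-rv_1$, so that $v=-\eta(v)z_0+\zeta z$ for an integer
$\zeta$. Let $0\le v_1<g+g_0$, $0\le v_2<r+r_0$ and $v\ne0,z$. Then
\begin{equation}\label{e:best}
\eta(v)\ne0,\qquad c(v)\text{ has the sign of }\eta(v),\qquad
|c(v)|\ge\lambda.
\end{equation}
Indeed, $\eta(v)=0$ would give $\zeta\ge2$, which is impossible because
$z_0-z$ is not positive. If $\eta(v)<0$ then $\zeta\le0$, and if
$\eta(v)>0$ then $\zeta\ge1$. It remains to note that
$c(v)=\eta(v)\lambda+\zeta\beta$.

\emph{Floor} $\ell$ consists of the tops of index $\ell$ and of the
interior vertices of the teeth of index $\ell$, of the descents leaving
index $\ell$, and of the ascents arriving at index $\ell$. Each of these
vertices has the form
\[
t-iN\quad(0\le i<g+g_0)\qquad\text{or}\qquad t-jM\quad(0<j<r+r_0),
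\]
where $t$ is the top of index $\ell$ that precedes it or follows it,
respectively. Give it the \emph{height} $-ir$ or $-jg$. By \eqref{e:best}
the two kinds of heights coincide only for $(i,j)=(g,r)$. A \emph{column}
is the set of vertices of one floor with one height. Height $0$ gives the
\emph{top column}, and height $-gr$ the \emph{turning column}. Inside a
floor every edge changes the height by $\eta$ of its vector.

We claim that
\begin{equation}\label{e:sep}
\parbox{0.8\textwidth}{the columns are ordered first by floor and then by
height, and vertices in different columns differ by more than $\beta$.}
\end{equation}
Within a floor this follows from \eqref{e:width} and \eqref{e:best}. It
remains to compare a vertex $x$ of floor $\ell$ with the tops of index
$\ell-1$. If $x$ is interior to an ascent or a descent, then it exceeds
one of those tops by at least $\min(M,N)\ge\lambda$. If $x$ is on a tooth
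starting at $t$, take a descent from a top $t_0$ of index $\ell$ to a top
$b$. Then $x\ge t-gN=b+g_0N+(t-t_0)$. Every top is on a tooth or is at
least as large as some vertex interior to a piece of its floor. So
\eqref{e:sep} follows from \eqref{e:MN} and \eqref{e:width}.

By (i), and since $rM=gN+\beta$,
\begin{equation}\label{e:turn}
\parbox{0.8\textwidth}{in a turning column, the vertices of ascents lie
below the vertices of descents.}
\end{equation}
Consider a circuit whose jumps all stay inside columns. Outside the top
and turning columns, the column determines the next letter and the next
column. By \eqref{e:turn}, a circuit that enters a turning column by a
$\uu$-edge must leave it by a $\uu$-edge. Therefore \emph{such a circuit
spells a concatenation of teeth, ascents and descents, with the junctions
in top columns.}

\smallskip\noindent\emph{Step 5: the layers of $w$.}
Let the largest vertices of the layers of $w$ be the largest vertices of
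the columns of heights $-ir$. These are the columns that contain endpoints
of $\dd$-edges. Each layer is a union of columns, and (L1) holds. If
$M<N$, then \eqref{e:best} with $v=(1,1)$ gives $\lambda\le N-M$, so (L3)
follows from \eqref{e:width}.

To check (L2), let $\Delta$ be the highest column of a layer and let $b$
be the least endpoint of a $\dd$-edge in $\Delta$. If $\Delta$ is a top
column, its largest vertex is the end of a $\uu$-edge, since descents are
followed by teeth; take this edge. If $\Delta$ is a turning column and $b$
lies on a tooth, take the $\uu$-edge starting at $b$. If $\Delta$ is a
turning column and $b$ lies on a descent, take a $\uu$-edge of an ascent
starting in $\Delta$ and use \eqref{e:turn}. In all other cases no
$\uu$-edge ends in $\Delta$, and any $\uu$-edge that starts at or below
$b$ and ends above $b$ will do.

\smallskip\noindent\emph{Step 6: circuits with vector $kz$,
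$2\le k\le\kappa$.}
Suppose first that the circuit does not contain the first edge of any
ascent. Then it never moves to a higher floor, so it stays in one floor.
Jumps cannot raise the height, and $\eta(kz)=0$, so all jumps stay inside
columns. By Step 4 the circuit spells $\sT^k$ and is rigid.

Now suppose that the circuit contains the first edge of an ascent, which
starts at a top $\xi$ of index $\ell$. We show that this is impossible.
Follow the circuit from $\xi$. The value of $\eta$ on the vector of the
traversed part is positive after one step and is $0$ at the end. So the
circuit contains a $\dd$-edge whose start $\xi'$ is reached with a vector
$v$ such that
\[
1\le\eta(v)\le r,\qquad1\le v_2\le kr.
\]
Put $\Lambda=N/r=\lambda+r_0\beta/r$. Since all jumps add up to $k\beta$,
\begin{equation}\label{e:loc}
c(v)-k\beta\le\xi'-\xi\le c(v),\qquad\text{where}\quad
c(v)=\eta(v)\Lambda+v_2\beta/r.
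\end{equation}
In particular $\xi'-\xi>\Lambda-\kappa\beta>(n-\kappa)\beta$. By (ii), all
tops of index $\ell$ are less than $\xi+(n-\kappa)\beta$. So $\xi'$ lies
above floor $\ell$. Also by (ii), the end $b$ of any descent arriving at
index $\ell$ satisfies
\[
b-\xi=-\kappa\beta+\delta,\qquad-\gamma<\delta<\beta.
\]
If $\xi'\ge t-(g-1)N$ for a top $t$ of index $\ell+1$, then by
\eqref{e:width} and \eqref{e:MN}
\[
\xi'-\xi>(g_0+1)N-(\lambda-\beta)-\kappa\beta-\gamma
\ge N+(n+1-\kappa)\beta\ge N+\kappa\beta\ge c(v),
\]
contrary to \eqref{e:loc}. Hence $\xi'$ is the start of one of the last
$g_0$ edges of a descent arriving at index $\ell$. That is, $\xi'=b+jN$
with $b$ as above and $j\ge1$. With $\mu=jr-\eta(v)\ge0$, formula
\eqref{e:loc} becomes
\[
v_2\beta/r-k\beta\le\mu\Lambda-\kappa\beta+\delta\le v_2\beta/r.
\]
If $\mu=0$, the left inequality gives $v_2<r$, while $r\mid\eta(v)$ gives
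$r\mid v_2$; this contradicts $v_2\ge1$. If $\mu\ge1$, the right
inequality and $n-\kappa\ge\kappa-1$ give
\[
v_2\beta/r>(\mu-1)\Lambda+(\kappa-1)\beta+r_0\beta/r.
\]
For $\mu\ge2$ this contradicts $v_2\le\kappa r$. For $\mu=1$ we have
$gv_2\equiv-1\equiv gr_0\pmod r$, so $v_2\equiv r_0\pmod r$. Together with
$v_2>(\kappa-1)r+r_0$ this gives $v_2\ge\kappa r+r_0$, again a
contradiction.

\smallskip\noindent\emph{Step 7: circuits with a forbidden vector $kz'$,
$z'\ne z$.}
By \eqref{e:inner} and \eqref{e:sep}, all jumps stay inside columns. So
the circuit spells a concatenation of pieces, and not all of them are
teeth. To each of its ascents assign the $\sU$-edge of $w'$ whose image
contains the first edge of that ascent. To each of its descents assign the
$\sD$-edge whose image contains the last edge of that descent.

Let $E,E'$ be consecutive assigned edges, with $\nu$ teeth between the
corresponding pieces. Then $E$ ends at a vertex $x$ and $E'$ starts at a
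vertex $x'$ of the same layer $\ell$ of $w'$. Let $\nu'$ be obtained from
$\nu$ by subtracting $\kappa$ if $E$ is of kind $\sD$, and subtracting
$n-1-\kappa$ if $E'$ is of kind $\sD$. Jumps only go down, so comparing
positions gives
\[
x+\nu'\beta\ge x'.
\]
By (ii) we have $x'>x-\beta$, so $\nu'\ge0$. Insert $\nu'$ letters $\sZ$
between $E$ and $E'$, for all such $E,E'$. We get a cyclic word $\omega$
in $\sD,\sU,\sZ$, and our circuit spells the image of $\omega$ under
\eqref{e:subst}.

Next we replace the inserted letters by actual $\uu$-edges of $w'$,
starting from $x$. As long as the current vertex is below all endpoints of
$\dd$-edges in layer $\ell$, it is the start of a $\uu$-edge, and we use
that edge. From then on we use, repeatedly if needed, the edge given for
layer $\ell$ by (L2). After $\nu'$ steps we are at $x+\nu'\beta$, or at or
above the largest vertex of layer $\ell$. In both cases we can jump to
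$x'$.

This produces a circuit of $w'$ whose vector is $kz'$, written in the new
basis. By \eqref{e:inner} it is rigid. All edges inserted between $E$ and
$E'$ start in layers $\le\ell$, and no jump changes the layer. So they are
$\sZ$-edges of layer $\ell$. Therefore $\omega$, together with its
sequence of layers, is a $k$-th power. Then so is the sequence of letters
and columns of our circuit. Layers of $w$ are unions of columns, so the
circuit is rigid.
\end{proof}

\subsection{From words to patterns}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
It suffices to find a pattern $B$ with tower $(\theta)$ such that
\begin{equation}\label{e:goal}
\text{if $B$ forces a pattern with tower $(\theta')$, then
$\theta'=\theta$ or $\theta\rhd\theta'$.}
\end{equation}
Indeed, let $B_\theta$ be forcing-minimal among the patterns with tower
$(\theta)$ forced by $B$. If $B_\theta$ forces $A$, then it forces the
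pattern $A_1$ with no block structure under $A$. If $A_1$ has tower
$(\theta)$, then $A_1=B_\theta$, so $A$ forces $B_\theta$ and
$A=B_\theta$. For $\theta=(1,2)$ we take the pattern of period $2$.

\smallskip\noindent\emph{Coprime pairs.}
Let $\theta=(p,q)$ be coprime, with $p/q<1/2$. Identify any $(p',q')$ with
the vector $(q'-2p',p')$, and let $V=(M,N)$ correspond to $\theta$. Then
$c$ takes the value $qp'-pq'$ on $(p',q')$. Take a word from
Proposition~\ref{p:word}, translated so that its vertices are positive.
Define a cycle $P$ by letting
\[
-x\mapsto-(x-N)\qquad\text{or}\qquad-x\mapsto x\mapsto-(x+M),
\]
according as the edge starting at $x$ is $\dd$ or $\uu$. This cycle is
convergent and has pair $\theta$, so it has no block structure. Let $B$ be
its pattern and let $f$ be the $P$-linear map.

Every loop of $P$ gives a circuit. A point $-x$ followed by a negative
point gives the $\dd$-edge starting at $x$. A negative point followed by a
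positive point $x$ gives, together with that point, the $\uu$-edge
starting at $x$. The vector of the circuit corresponds to the type of the
loop, and if the circuit spells a power then the loop is not primitive.
Since $c\ge0$ on circuits, Lemma~\ref{l:loop}(4) shows that all
over-rotation numbers of $f$ are at least $p/q$. So all patterns forced by
$B$ are tame.

Let $B$ force a pattern with tower $(\theta')$. If $\theta'$ is coprime,
\eqref{e:goal} follows. Otherwise $\theta'=(kr,ks)$ with $r,s$ coprime and
$k\ge2$. By Lemmas~\ref{l:same} and~\ref{l:loop}(2), $f$ has a cycle with
a primitive word and pair $(jr,js)$, where $2\le j\le k$. Let $z$
correspond to $(r,s)$. By Lemma~\ref{l:loop}(4), some circuit with vector
$jz$ does not spell a power. Thus $r/s\ne p/q$, since a circuit with no
jumps just repeats the word. Moreover, $jz$ is not forbidden.

Suppose that $\theta\rhd\theta'$ fails. Then the $k$-th threshold of $r/s$
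is less than $p/q$. Its vector $v$ satisfies $\det(v,z)=1$ and $c(v)<0$,
so $F(z)=v+tz$ with $t\ge0$. By \eqref{e:nb}, $v-(2k-1)z$ corresponds to a
left neighbor of $r/s$ with denominator at least $2$. Such a neighbor lies
in $(0,1/2)$, so this vector is positive. Hence $jz$ is forbidden, a
contradiction.

\smallskip\noindent\emph{Non-coprime pairs.}
Let $\theta=(kr,ks)$ with $r,s$ coprime and $k\ge2$. Let $p_1/q_1$ be the
$k$-th threshold of $r/s$, and put $\theta_1=(p_1,q_1)$. By
Proposition~\ref{p:thr}, $B_{\theta_1}$ forces a pattern $B$ with tower
$(\theta)$. Note that all fractions in $[p_1/q_1,r/s)$ have denominators
at least $q_1>ks$.

We claim that $B$ forces no over-rotation number less than $r/s$.
Otherwise, by Lemma~\ref{l:loop}(4), it has a loop of type $(p',m)$ with
$p'/m<r/s$. Splitting the loop at repeated points, we may assume that
$m\le ks$. Then $p'/m<p_1/q_1$, and by Lemma~\ref{l:loop}(3) this
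over-rotation number is forced by $B_{\theta_1}$, which is impossible.

Now let $B$ force a pattern with tower $(\theta')$, where
$\theta'=(p',q')$. Then $p'/q'\ge r/s$ and $\theta_1\rhd\theta'$. If
$\theta'$ is coprime, then $\theta\rhd\theta'$. If not, then
$[p_1/q_1,p'/q')$ contains a fraction with denominator at most $2q'+1$.
When $p'/q'=r/s$, this gives $q_1\le2q'+1$, so $q'\ge ks$ by
\eqref{e:nb}. When $p'/q'>r/s$, that fraction either lies in
$[r/s,p'/q')$, or has denominator greater than $s$ and can be replaced by
$r/s$. In all cases \eqref{e:goal} holds.
\end{proof}

For $\theta=(5,16)$ we have $V=(6,5)$, $z=(1,1)$, $z_0=(2,1)$ and $n=3$.
The inner word is $\sD\sU\sZ$, so $w=\dd^4\uu\dd\uu^3\dd\uu$. The
resulting cycle is \eqref{e:example}.

\section{Main Theorem}\label{s:main}

\begin{theorem}\label{t:first}
If $\N\rhd\M$, then every pattern with tower $\N$ forces a pattern with
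tower $\M$.
\end{theorem}

\begin{proof}
The full tent map has a horseshoe. By Proposition~\ref{p:thr}, for every
pair $\theta$ it has a cycle with tower $(\theta)$, and this cycle is
unimodal. Taking star products and using Lemma~\ref{l:ext}, we get
unimodal patterns with all towers.

Let $A$ have tower $\N$. It forces all the patterns $A_j$, and their
towers are the beginnings of $\N$. So we may assume that $\N$ and $\M$
first differ at place $j$, with entries $\theta\rhd\theta'$. Put
$D=A_{j-1}$.

If $\theta'=(1,2)$, then the blocks of $A_j$ over $D$ have more than two
points. Take a unimodal pattern whose tower is the part of $\M$ from place
$j$ on. It has a division, so by Theorem~\ref{t:div} the pattern $A_j$
forces an extension of $D$ by it. This extension has tower $\M$.

If $\theta'\ne(1,2)$, then by Proposition~\ref{p:level} the pattern $A_j$
forces a pattern $B$ that has a direct block structure over $D$ with pair
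$\theta'$. If $\M$ has height $j$, we are done. Otherwise note that
$B\ne A_j$. Since both block structures over $D$ are direct, $A_j$ has no
block structure over $B$, and $B$ is not a doubling. By
Theorem~\ref{t:mn}, $A_j$ forces an extension of $B$ by a unimodal pattern
whose tower is the rest of $\M$. This extension has tower $\M$.
\end{proof}

\begin{theorem}\label{t:second}
For every tower $\N$ there is a pattern with tower $\N$ which forces only
the tower $\N$ and the towers $\M$ with $\N\rhd\M$.
\end{theorem}

\begin{proof}
For height one this is Theorem~\ref{t:weak}. Let $\N$ be a tower $\N'$
followed by a pair $\theta$, and let $D$ be the pattern already
constructed for $\N'$, of period $n$. Let $P$ be an extension of $D$ by
$B_\theta$; its tower is $\N$. Consider a non-fixed cycle $Q$ of the
$P$-linear map $f$.

If $Q$ is outside the hulls of the blocks, then it is forced by $D$. So
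its tower $\M$ equals $\N'$ or satisfies $\N'\rhd\M$, and in both cases
$\N\rhd\M$.

Suppose that $Q$ is inside the hulls. Number the blocks so that $f$ is
monotone on all but the last. Then $f^n|_{I_0}$ is the $X_0$-linear map.
So $Q$ has pattern $D$, or is an extension of $D$ by a pattern forced by
$B_\theta$. By Lemma~\ref{l:ext} and Theorem~\ref{t:weak}, the tower of
$Q$ is $\N'$, or $\N$, or begins with $\N'$ followed by a pair $\theta'$
with $\theta\rhd\theta'$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The first claim follows from Theorems~\ref{t:first} and~\ref{t:second}. It
implies that $\rhd$ is transitive and that the set of towers of any map is
a tail.

Conversely, the empty tail is realized by the identity. Let
$\{\N_1,\N_2,\dots\}$ be a non-empty tail, listed with repetitions if it
is finite. Choose disjoint closed intervals $J_1,J_2,\dots$ in $[0,1)$,
ordered from left to right and converging to $1$, with $0\in J_1$. On
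$J_i$ let $f$ be the $P$-linear map of a cycle given for $\N_i$ by
Theorem~\ref{t:second}. Extend $f$ linearly to the gaps, and put $f(1)=1$.
Then $f$ is continuous. It is increasing on each gap and maps the gap into
the union of that gap and the two adjacent invariant intervals. So every
non-fixed cycle lies in some $J_i$, and the set of towers of $f$ is the
given tail.
\end{proof}

\begin{remark}\label{r:old}
Put $\theta_2=(1,2)$ and $\theta_m=(\lfloor(m-1)/2\rfloor,m)$ for $m\ge3$.
Every other pair $\theta$ with second entry $m$ satisfies
$\theta\rhd\theta_m$. Definition~\ref{d:order} gives
\[
\theta_{4n}\rhd\theta_{4n+2}\rhd\theta_{2n+1}\rhd\theta_{4n+4}
\rhd\theta_2\qquad(n\ge1).
\]
So the pairs $\theta_m$ are ordered as in \eqref{e:nbs}, and
$\theta_m\rhd(p',m')$ implies $m\gg m'$. Hence the first claim of Main
Theorem gives the forcing among renormalization towers found in
\cite{bm19}. To realize a tail of renormalization towers, replace each
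entry $m$ by $\theta_m$ and apply the second claim to the tail generated
by the resulting towers. This is not an independent proof of the theorem
of \cite{bm19}, since we used Theorem~\ref{t:div} for the entry $(1,2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{alm} Ll.~Alsed\`a, J.~Llibre and M.~Misiurewicz,
\emph{Combinatorial Dynamics and Entropy in Dimension One}, 2nd ed., World
Scientific, Singapore, 2000.

\bibitem{bal} S.~Baldwin, \emph{Generalizations of a theorem of Sarkovskii
on orbits of continuous real-valued functions}, Discrete Math. \textbf{67}
(1987), 111--127.

\bibitem{bh} S.~Bhattacharya, \emph{Forcing among exact patterns of
triods}, arXiv:2510.04155.

\bibitem{bb} S.~Bhattacharya and A.~Blokh, \emph{Very badly ordered cycles
of interval maps}, arXiv:1908.06145.

\bibitem{bm97} A.~Blokh and M.~Misiurewicz, \emph{New order for periodic
orbits of interval maps}, Ergodic Theory Dynam. Systems \textbf{17}
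(1997), 565--574.

\bibitem{bm99} A.~Blokh and M.~Misiurewicz, \emph{Rotating an interval and
a circle}, Trans. Amer. Math. Soc. \textbf{351} (1999), 63--78.

\bibitem{bm01} A.~Blokh and M.~Misiurewicz, \emph{Rotation numbers for
certain maps of an $n$-od}, Topology Appl. \textbf{114} (2001), 27--48.

\bibitem{bm18} A.~Blokh and M.~Misiurewicz, \emph{Forcing among patterns
with no block structure}, arXiv:1806.09147.

\bibitem{bm19} A.~Blokh and M.~Misiurewicz, \emph{Renormalization towers
and their forcing}, Trans. Amer. Math. Soc. \textbf{372} (2019),
8933--8953. Statements are numbered as in the November 2018 version,
arXiv:1811.09872.

\bibitem{mn} M.~Misiurewicz and Z.~Nitecki, \emph{Combinatorial patterns
for maps of the interval}, Mem. Amer. Math. Soc. \textbf{94} (1991),
no.~456.

\bibitem{sha} A.~N.~Sharkovsky, \emph{Coexistence of cycles of a
continuous map of the line into itself}, Ukrain. Mat. Zh. \textbf{16}
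(1964), 61--71.

\end{thebibliography}

\end{document}
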